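# A short proof that split Kac–Moody groups over local fields have topological twin buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartnick, Köhl and Mars proved that the twin building of a two-spherical simply connected split Kac–Moody group over a local field is a strong topological twin building. We give a short proof, based on the observation that the co-projection onto a panel is given by a quotient of two matrix coefficients. The proof works for every generalized Cartan matrix and in every characteristic.

## 1. Introduction

Let $k$ be a local field and $A$ a generalized Cartan matrix with finite index set $I$. Let $G$ be the simply connected split Kac–Moody group of type $A$ over $k$. It has a standard torus $T$, Borel subgroups $B_\pm$, Weyl group $W$, and homomorphisms $\varphi_i\colon \mathrm{SL}_2(k)\to G$ for $i\in I$.

The *Kac–Peterson topology* [HKM, Definition 7.8] is the finest topology on $G$ for which all the maps
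$$T\times \mathrm{SL}_2(k)^m\to G,\qquad (t,M_1,\dots,M_m)\mapsto t\,\varphi_{i_1}(M_1)\cdots\varphi_{i_m}(M_m) \tag{1}$$
are continuous. The halves $\Delta_\pm=G/B_\pm$ of the twin building carry the quotient topology. So do the sets $\mathrm{Res}_J^\pm$ of $J$-residues, for $J\subseteq I$.

**Theorem.** *For every $A$ and every $k$, the group $G$ is a Hausdorff topological group. It is connected if $k=\mathbb R$ or $\mathbb C$, and totally disconnected otherwise. Moreover:*

1. *For every $J\subseteq I$, the space $\mathrm{Res}_J^\pm$ is Hausdorff and the map $\Delta_\pm\to\mathrm{Res}_J^\pm$ is open. In particular, $\Delta_\pm$ is Hausdorff.*
2. *The set of pairs $(c,d)$ of opposite chambers is open in $\Delta_\mp\times\Delta_\pm$. On this set, the co-projection of $d$ onto the $i$-panel of $c$ is a continuous function of $(c,d)$, for each $i\in I$.*
3. *The space $\Delta_\pm$ is the direct limit of the Schubert varieties $E^\pm_{\le w}=\bigcup_{u\le w}B_\pm uB_\pm/B_\pm$, where $w\in W$.*
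4. *All panels are compact.*
5. *The map $\Delta_\pm\to\prod_{i\in I}\mathrm{Res}^\pm_{I\setminus\{i\}}$ is a closed embedding.*

*Thus the twin building of $G$ is a strong topological twin building.*

In the notation of [HKM, §3], statement 1 gives the axioms (TTB1), (TTB1+), (TTB6) and (TTB6+). Statement 2 gives (TTB2), (TTB2+) and (TTB5). Statements 3 and 4 give (TTB3) and (TTB4). These include all the axioms defining a strong topological twin building. Statement 5 gives (TTB7), which is deduced from the other axioms in [HKM]; we prove it directly. The convention of [HKM] that the diagram has no isolated vertices plays no role here.

### Previous results

For two-spherical $A$, this is the main theorem of Hartnick, Köhl and Mars [HKM, Theorem 1]. It provides topological twin buildings in the sense of Kramer [Kr], and it is the existence input for the classification in [HKM, Theorem 2].

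Their proof rests on the statement that the multiplication map
$$U_+\times T\times U_-\to B_+B_- \tag{2}$$
is a homeomorphism, which Kac and Peterson had announced in [KP]. They analyse the topology of the root groups, the torus and $U_\pm$, and obtain the statement from a combinatorial theorem of Mühlherr on galleries. This is the step that needs two-sphericity. They then deduce openness of the big cell from the closure relations between Birkhoff cells. Their proof that $G$ is Hausdorff uses the adjoint representation, the Borel–Tits theorem, and an embedding into a Kac–Moody group of larger rank.

Grüning and Köhl [HK, Appendix B] extended the result to symmetrizable real groups by embedding them into simply laced ones. That argument builds on the two-spherical case.

### What is new

We bypass (2), and neither use nor prove that it is a homeomorphism. A panel is a projective line, so a co-projection is determined by one scalar. Lemma 2 identifies this scalar as a quotient of two matrix coefficients of a fundamental module. The same lemma gives the separation properties and the openness of the big cell. None of the intermediate results listed above is needed.

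Consequently, the theorem holds without two-sphericity or symmetrizability, over all local fields. I know of no earlier proof in this generality.

The tools are classical. Kac and Peterson [KP] used highest weight vectors and their matrix coefficients to embed $G$ and to describe its big cell, for symmetrizable $A$ in characteristic zero. Our two coefficients are generalized minors in the sense of Fomin and Zelevinsky [FZ]. The continuity of matrix coefficients comes from [KP], and is used in [HKM] for the adjoint representation. Our treatment of the continuity of multiplication follows [GGH] and [HKM], using an argument of Milnor [Mi].

No result of [HKM], and no earlier result on the Kac–Peterson topology, is assumed.

## 2. Algebraic background

We use the following standard facts about the abstract group $G$. See [T], [Ma, §7.4 and Appendix B] and [AB, Chapters 5, 6 and 8]. The group-theoretic facts are summarized in [MM, §2].

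**Generators.** For each real root $\alpha$ there is a root group $U_\alpha=\{x_\alpha(r):r\in k\}$. For the simple roots $\alpha_i$ we write
$$x_i(r)=x_{\alpha_i}(r)=\varphi_i\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad y_i(r)=x_{-\alpha_i}(r)=\varphi_i\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad n_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Since $G$ is simply connected, each $t\in T$ is uniquely a product $\prod_i\varphi_i(\mathrm{diag}(t_i,t_i^{-1}))$ with $t_i\in k^\times$. The elements $x_i(r)$ and $y_i(r)$ generate $G$.

**The twin BN-pair.** Let $U_\pm=\langle U_\alpha:\pm\alpha>0\rangle$, so that $B_\pm=TU_\pm$, and let $N=\langle T,n_i:i\in I\rangle$. Then $(B_+,B_-,N)$ is a twin BN-pair with Weyl group $W=N/T$ and simple reflections $s_i=n_iT$. We have
$$G=U_-NU_+,\qquad B_+\cap N=T,\qquad U_+\cap U_-=1.$$
The subgroups containing $B_+$ are the groups $P_J=B_+W_JB_+$, and $n_j\in P_J$ if and only if $j\in J$. We have $\mathrm{Res}^+_J=G/P_J$. The $i$-panel of the chamber $B_\pm$ is its orbit under $\varphi_i(\mathrm{SL}_2(k))$. Panels are projective lines over $k$, so the building is thick.

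**Opposition.** Put $\Omega=B_-B_+=U_-TU_+$. Chambers $aB_-$ and $bB_+$ are opposite if and only if $a^{-1}b\in\Omega$. If $c$ and $d$ are opposite, then the $i$-panel of $c$ contains exactly one chamber that is not opposite $d$. This chamber is the co-projection of $d$ onto that panel [AB, Lemmas 5.139 and 5.149]. We denote it by $p_i(c,d)$.

**Symmetry.** The Chevalley involution $\theta\in\mathrm{Aut}(G)$ exchanges $x_i(r)$ with $y_i(-r)$, and $U_+$ with $U_-$. It preserves $T$ and fixes each $n_i$. So it exchanges $\Delta_+$ and $\Delta_-$, preserving distances and codistances.

**Fundamental modules.** Let $\mathfrak h$ be the Cartan subalgebra of the complex Kac–Moody algebra $\mathfrak g(A)$, as in [Ka]. The simple roots $\alpha_j\in\mathfrak h^*$ are linearly independent, and so are the simple coroots $h_j\in\mathfrak h$. Choose $\omega_i\in\mathfrak h^*$ with $\omega_i(h_j)=\delta_{ij}$. Then
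$$s_j\omega_i=\omega_i-\delta_{ij}\alpha_i.$$
Put $Q_+=\sum_j\mathbb Z_{\ge0}\alpha_j$. For $t\in T$ and an integral weight $\mu$, put $t^\mu=\prod_jt_j^{\mu(h_j)}$.

**Lemma 1.** *For each $i\in I$, the group $G$ acts linearly on a $k$-vector space $V_i=\bigoplus_{\mu\in\omega_i-Q_+}V_{i,\mu}$ with the following properties.*

(a) *For each real root $\alpha$ there are linear maps $e_\alpha^{(m)}$, $m\geq0$, that shift weights by $m\alpha$, with $e_\alpha^{(0)}=\mathrm{id}$. For each $v\in V_i$, only finitely many $e_\alpha^{(m)}v$ are nonzero, and*
$$x_\alpha(r)v=\sum_{m\ge0}r^me_\alpha^{(m)}v.$$

(b) *An element $t\in T$ acts on $V_{i,\mu}$ by the scalar $t^\mu$, and $n_jV_{i,\mu}=V_{i,s_j\mu}$.*

(c) *The spaces $V_{i,\omega_i}$ and $V_{i,\omega_i-\alpha_i}$ are lines, spanned by vectors $v_i$ and $v_i'=e^{(1)}_{-\alpha_i}v_i$ respectively.*

This is the usual Chevalley construction: take a lattice in the complex module of highest weight $\omega_i$ and tensor it with $k$ (compare [T], [CG]). It is often stated only for symmetrizable $A$, so the appendix gives the proof for arbitrary $A$.

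## 3. Two matrix coefficients

Define functions $D_i,F_i\colon G\to k$ by
$$gv_i=D_i(g)\,v_i+F_i(g)\,v_i'+(\text{terms of other weights}).$$

**Lemma 2.**

(a) *$P_J=\{g\in G: gv_i\in kv_i\text{ for all }i\notin J\}$.*

(b) *The map $g\mapsto(gv_i,\theta(g)v_i)_{i\in I}$ is injective.*

(c) *$\Omega=\{g\in G:D_i(g)\ne0\text{ for all }i\in I\}$.*

(d) *If $g=a^{-1}b\in\Omega$, then*
$$p_i(aB_-,bB_+)=a\;y_i\!\left(\frac{F_i(g)}{D_i(g)}\right)n_iB_-.$$

*Proof.* Since $\omega_i$ is the highest weight of $V_i$, Lemma 1(a) shows that $U_+$ fixes $v_i$. It also shows that $U_-$ does not change the $v_i$-component of any vector.

(a) The right-hand side is a subgroup containing $B_+$. It contains $n_j$ exactly when $s_j\omega_i=\omega_i$ for all $i\notin J$, that is, when $j\in J$. So it equals $P_J$.

(b) It suffices to show that $g=1$ if both $g$ and $\theta(g)$ fix every $v_i$. By (a) with $J=\emptyset$, we have $g=tu$ with $t\in T$ and $u\in U_+$. Then $v_i=gv_i=t_iv_i$ for all $i$, so $g\in U_+$. Likewise $\theta(g)\in U_+$. Hence $g\in U_+\cap U_-=1$.

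(c) Write $g=u_-nu_+$ with $u_\pm\in U_\pm$ and $n\in N$. Then $D_i(g)=D_i(n)$. If $g\in\Omega$, we may take $n\in T$, and then every $D_i(n)$ is nonzero. Conversely, suppose every $D_i(n)$ is nonzero. Since $nv_i$ is a weight vector, it lies in $kv_i$ for each $i$. By (a), $n\in B_+\cap N=T$, so $g\in\Omega$.

(d) By $G$-equivariance we may assume $a=1$. Lemma 1(a) and (c) give
$$F_i(y_i(-z)g)=F_i(g)-zD_i(g)\qquad(z\in k).$$
Take $z=F_i(g)/D_i(g)$. Then $y_i(-z)gv_i$ has no component of weight $\omega_i-\alpha_i=s_i\omega_i$. By Lemma 1(b), it follows that $D_i(n_i^{-1}y_i(-z)g)=0$. By (c), the chamber $y_i(z)n_iB_-$ is not opposite $gB_+$. It lies in the $i$-panel of $B_-$, so it is the co-projection. ∎

## 4. The topology of $G$

We need one standard fact of general topology.

**Lemma 3.** *Let $X,X'$ be $\sigma$-compact locally compact Hausdorff spaces. Let $q\colon X\to Y$ and $q'\colon X'\to Y'$ be quotient maps onto Hausdorff spaces. Then $q\times q'$ is a quotient map.*

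*Proof.* Let $O\subseteq Y\times Y'$ have open preimage, and let $(y,y')\in O$. Exhaust $X$ by compact sets $X_n$ with $X_n\subseteq\operatorname{int}X_{n+1}$ and $y\in q(X_0)$. Put $K_n=q(X_n)$. A subset of $Y$ is open if it meets each $K_n$ in a relatively open set. Define $X_n'$ and $K_n'$ in the same way.

The map $X_n\times X_n'\to K_n\times K_n'$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So $O\cap(K_n\times K_n')$ is open in $K_n\times K_n'$.

Start with $C_0=\{y\}$ and $C_0'=\{y'\}$. By the tube lemma and normality, we can choose inductively compact neighbourhoods $C_n$ of $C_{n-1}$ in $K_n$, and $C_n'$ of $C_{n-1}'$ in $K_n'$, such that $C_n\times C_n'\subseteq O$. Put $C=\bigcup_n C_n$. For each $m$ we have $C=\bigcup_{n>m}\operatorname{int}_{K_n}C_n$, so $C\cap K_m$ is open in $K_m$. Thus $C$ is open, and so is $C'=\bigcup_nC_n'$. Since $(y,y')\in C\times C'\subseteq O$, the set $O$ is open. ∎

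Let $X$ be the disjoint union of one copy of $k^m$ for each finite word $(\beta_1,\dots,\beta_m)$ in the roots $\pm\alpha_i$. This space is $\sigma$-compact, locally compact and Hausdorff. Define a continuous surjection
$$q\colon X\to G,\qquad (r_1,\dots,r_m)\mapsto x_{\beta_1}(r_1)\cdots x_{\beta_m}(r_m).$$
A *matrix coefficient* is a function $g\mapsto\lambda(gv)$, where $v\in V_i$ and $\lambda$ is any linear form on $V_i$.

**Lemma 4.** *The map $q$ is a quotient map. All matrix coefficients are continuous, $\theta$ is a homeomorphism, and continuous $k$-valued functions separate the points of $G$. The group $G$ is a Hausdorff topological group.*

*Proof.* In $\mathrm{SL}_2(k)$, for $c\neq0$,
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&(a-1)/c\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&(d-1)/c\\0&1\end{pmatrix}.$$
Near a matrix with $c=0$, this formula applies after left multiplication by $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Applying it also to the diagonal factors of $t$, we see that each map (1) lifts locally to a continuous map into $X$. So a set whose preimage under $q$ is open has open preimage under each map (1). Thus $q$ is a quotient map.

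By Lemma 1(a), the composite of a matrix coefficient with $q$ is a polynomial on each $k^m$. So matrix coefficients are continuous. The involution $\theta$ and inversion lift to continuous maps $X\to X$, so they are continuous too. By Lemma 2(b), continuous $k$-valued functions therefore separate the points of $G$. In particular, $G$ is Hausdorff.

Multiplication lifts to concatenation $X\times X\to X$, which is continuous. By Lemma 3, $q\times q$ is a quotient map. Hence multiplication is continuous. ∎

## 5. Proof of the theorem

If $k=\mathbb R$ or $\mathbb C$, then $G$ is the union of the connected sets $q(k^m)$, all of which contain $1$. So $G$ is connected. Otherwise $k$ is totally disconnected. Then so is $G$, because continuous $k$-valued functions separate its points.

For statements 1–5, the homeomorphism $\theta$ allows us to treat only one choice of sign. Recall that for a subgroup $H$ of the topological group $G$, the map $G\to G/H$ is open, and $G/H$ is Hausdorff if $H$ is closed.

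**1.** By Lemma 2(a), $P_J$ is the common zero set of the matrix coefficients $g\mapsto\lambda(gv_i)$ with $i\notin J$ and $\lambda(v_i)=0$. So $P_J$ is closed and $G/P_J$ is Hausdorff. The map $G/B_+\to G/P_J$ is open because $G\to G/P_J$ is.

**2.** By Lemma 2(c), $\Omega$ is open. Hence $\widetilde O=\{(a,b):a^{-1}b\in\Omega\}$ is open in $G\times G$. It is the preimage of the set $O$ of opposite pairs under the continuous open surjection $G\times G\to\Delta_-\times\Delta_+$. So $O$ is open, and $\widetilde O\to O$ is a quotient map. The formula in Lemma 2(d) is continuous on $\widetilde O$. Therefore $p_i$ is continuous on $O$.

**3.** By the BN-pair axioms, each set $q(k^m)$ lies in the union of the finitely many cells $B_+uB_+$ with $\ell(u)\le m$. Every finite subset of $W$ has an upper bound in the Bruhat order [BB, Proposition 2.2.9]. So each of the maps $k^m\to\Delta_+$ has image in a single Schubert variety. If a subset of $\Delta_+$ meets every Schubert variety in a relatively open set, its preimage in $X$ is therefore open. Since $X\to\Delta_+$ is a quotient map, the subset is open.

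**4.** Let $C\subseteq\mathrm{SL}_2(k)$ be the compact set of matrices whose entries have absolute value at most $1$. Every line in $k^2$ is spanned by the first column of an element of $C$. So every element of $\mathrm{SL}_2(k)$ is an element of $C$ times an upper triangular matrix, and
$$P_{\{i\}}=\varphi_i(C)B_+. \tag{3}$$
Thus the panel $P_{\{i\}}/B_+$ is compact, and so are its translates.

This establishes all the axioms of a strong topological twin building. It remains to prove the supplementary statement.

**5.** Put $Y=\prod_iG/P_{I\setminus\{i\}}$. The map $\iota\colon\Delta_+\to Y$ is continuous, and it is injective by Lemma 2(a). By statement 1 and Lemma 3, $Y$ is a Hausdorff quotient of $X^I$. So a subset of $Y$ is closed if it has compact intersection with the image $K$ of each compact subset of $X^I$. For closed $Z\subseteq\Delta_+$ we have $\iota(Z)\cap K=\iota(Z\cap\iota^{-1}(K))$. It therefore suffices to show that the closed set $\iota^{-1}(K)$ lies in a compact set.

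There is an $m$, depending only on $K$, such that $\iota(gB_+)\in K$ implies, for each $i$, that $g\in B_+w_iP_{I\setminus\{i\}}$ with $\ell(w_i)\le m$. If $g\in B_+wB_+$, this means that $wW_{I\setminus\{i\}}=w_iW_{I\setminus\{i\}}$. These cosets together determine $w$. So $\iota^{-1}(K)$ meets only finitely many Bruhat cells. Finally, for $w=s_{j_1}\cdots s_{j_l}$, equation (3) gives
$$B_+wB_+\subseteq P_{\{j_1\}}\cdots P_{\{j_l\}}=\varphi_{j_1}(C)\cdots\varphi_{j_l}(C)B_+.$$
So each Bruhat cell lies in a compact subset of $\Delta_+$. ∎

## Appendix. Proof of Lemma 1

Here $k$ may be any field.

**The presentation of $G$.** Let $e_j,f_j$ be the Chevalley generators of $\mathfrak g=\mathfrak g(A)$, with $[e_j,f_j]=h_j$. Put
$$s_j^*=\exp(\operatorname{ad}e_j)\exp(-\operatorname{ad}f_j)\exp(\operatorname{ad}e_j).$$
For each real root $\alpha$, choose $e_\alpha\in\mathfrak g_\alpha$ that is, up to sign, the image of some $e_l$ under a product of the $s_j^*$. Take $e_{\alpha_j}=e_j$ and $e_{-\alpha_j}=f_j$.

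By [T, §3.6] or [Ma, Definition 7.47], $G$ is generated by $T=(k^\times)^I$ and the groups $U_\alpha\cong(k,+)$, subject to the relations below. In them, $n_j=x_j(1)y_j(-1)x_j(1)$, and $r^{h_j}\in T$ has $j$-th coordinate $r$ and all other coordinates $1$.

- **(R0)** For each prenilpotent pair $\{\alpha,\beta\}$,
$$[x_\alpha(r),x_\beta(r')]=\prod_{\gamma=a\alpha+b\beta,\ a,b\ge1}x_\gamma\big(C^{\alpha\beta}_{ab}\,r^ar'^{\,b}\big).$$
Here the $e_\gamma$ with $\gamma\in\mathbb Z_{\ge0}\alpha+\mathbb Z_{\ge0}\beta$ span a finite-dimensional nilpotent Lie algebra $\mathfrak n_{\alpha\beta}$. The integers $C^{\alpha\beta}_{ab}$ are those for which the relation holds among the elements $\exp(re_\gamma)$ of the corresponding complex unipotent group.
- **(R1)** $t\,x_j(r)\,t^{-1}=x_j(t^{\alpha_j}r)$.
- **(R2)** $n_jtn_j^{-1}=s_j(t)$, where $s_j(t)^\mu=t^{s_j\mu}$.
- **(R3)** $x_j(r^{-1})\,y_j(-r)\,x_j(r^{-1})=n_j\,r^{h_j}$ for $r\ne0$.
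- **(R4)** $n_jx_\alpha(r)n_j^{-1}=x_{s_j\alpha}(\pm r)$, where $s_j^*e_\alpha=\pm e_{s_j\alpha}$.

Tits uses the Lie algebra defined by the Serre relations. Its natural map to $\mathfrak g$ is bijective on real root spaces, so this makes no difference to the relations.

**The relations hold over $\mathbb C$.** Let $L$ be the irreducible $\mathfrak g$-module of highest weight $\omega_i$, with highest weight vector $v$. It is integrable [Ka, Lemma 10.1]. Hence each triple $(e_j,h_j,f_j)$ integrates to an action of $\mathrm{SL}_2(\mathbb C)$ on $L$. The resulting operator $n_j$ maps $L_\mu$ onto $L_{s_j\mu}$, and it conjugates the action of $\xi\in\mathfrak g$ to that of $s_j^*\xi$ [Ka, §§3.6–3.8]. In particular, every $e_\alpha$ acts locally nilpotently.

Let $x_\alpha(r)$ act by $\exp(re_\alpha)$, and let $t$ act on $L_\mu$ by $t^\mu$. Then (R1) and (R2) follow by comparing weights. Relation (R3) is an identity in $\mathrm{SL}_2(\mathbb C)$, and (R4) follows from the conjugation formula.

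For (R0), local nilpotence and the Poincaré–Birkhoff–Witt theorem show that each weight vector generates a finite-dimensional $\mathfrak n_{\alpha\beta}$-module, spanned by weight vectors. The roots of $\mathfrak n_{\alpha\beta}$ lie in an open half-space, so it acts nilpotently on this module. The action therefore integrates to the unipotent group, in which (R0) holds by definition.

**The lattice.** Write $\xi^{(m)}=\xi^m/m!$. Let $L_{\mathbb Z}$ be the $\mathbb Z$-span of all vectors $f_{j_1}^{(m_1)}\cdots f_{j_l}^{(m_l)}v$. It is the direct sum of its weight components. The components of weights $\omega_i$ and $\omega_i-\alpha_i$ are $\mathbb Zv$ and $\mathbb Zf_iv$, and $f_iv\neq0$ because $e_if_iv=v$.

Clearly $L_{\mathbb Z}$ is stable under each $f_j^{(m)}$. It is stable under each $e_j^{(m)}$ by induction on $l$, using $[e_j,f_{j'}]=0$ for $j\neq j'$ and the identity [Hu, Lemma 26.2]
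$$e_j^{(a)}f_j^{(b)}=\sum_{c=0}^{\min(a,b)}f_j^{(b-c)}\binom{h_j-a-b+2c}{c}e_j^{(a-c)}.$$
The binomial coefficient acts on each weight space by an integer. It follows that $L_{\mathbb Z}$ is stable under the $n_j^{\pm1}$, and hence under every $e_\alpha^{(m)}$.

**Passing to $k$.** Put $V_i=L_{\mathbb Z}\otimes_{\mathbb Z}k$ and $v_i=v\otimes1$. Let $x_\alpha(r)$ and $t$ act by the formulas in Lemma 1. This defines an action of $T$.

Apply both sides of one of (R0)–(R4), or of $x_\alpha(r)x_\alpha(r')=x_\alpha(r+r')$, to a weight vector of $L_{\mathbb Z}$. This gives two Laurent polynomials in the parameters $r,r',t_j$, with coefficients in $L_{\mathbb Z}$. Negative powers occur only for parameters required to be nonzero. The two polynomials agree at all complex values, so they have the same coefficients. Hence the relation holds over $k$, and $G$ acts on $V_i$. Properties (a), (b) and (c) hold by construction. ∎
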